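\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tOh}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\poly}{poly}

\title{Faster Approximation of Subset Sum Ratio via Sumset Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Subset Sum Ratio: given $n$ positive numbers, find two disjoint subsets whose sums have ratio as close to $1$ as possible. This is the optimization version of Equal Subset Sum. Bringmann (SODA 2024) gave a $(1+\eps)$-approximation in time $O(n/\eps^{0.9386})$. He asked for the optimal exponent, and whether any positive exponent can be shown to be necessary, even conditionally.

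We give a \emph{deterministic} algorithm with running time $O(n/\eps^{0.8655})$. We also settle the lower bound question by an equivalence: a positive exponent is necessary \emph{if and only if} exact Subset Sum requires time exponential in the number of items. In fact, the optimal exponents of the two problems are within a constant factor of each other. For the variant with $k$ subsets, we improve the running time from $\tOh(n/\eps^{3k-1})$ to $\tOh(n/\eps^{k-1})$.

The faster algorithm rests on two inequalities that compare signed sums with subset sums. One of them states that a sequence with $s$ distinct subset sums has at most $s^{\log_2 3}$ distinct signed sums, regardless of its length.
\end{abstract}

\section{Introduction}

This paper is about finding disjoint subsets with nearly equal sums. We first discuss two subsets and then any constant number.

\subsection{Two Subsets}

\subparagraph*{Equal Subset Sum and Subset Sum Ratio.}
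The input is a sorted sequence of \emph{items} $0<a_1\le\ldots\le a_n$ with $n\ge2$. For $X\subseteq[n]$ write $a(X)=\sum_{i\in X}a_i$. Equal Subset Sum asks for disjoint non-empty sets $X,Y$ with $a(X)=a(Y)$. \emph{Subset Sum Ratio} asks for disjoint non-empty sets $X,Y$ that minimize
\[ \max\{a(X)/a(Y),\ a(Y)/a(X)\}. \]
We denote the minimum by $\OPT$. An \emph{approximation scheme} additionally receives $\eps\in(0,1)$ and returns sets with ratio at most $(1+\eps)\OPT$.

\subparagraph*{State of the Art.}
Woeginger and Yu~\cite{WY92} introduced both problems and proved them NP-hard. Bazgan, Santha and Tuza~\cite{BST02} found the first fully polynomial approximation scheme. It was simplified in~\cite{Nan13} and accelerated in~\cite{MP18,AAM22}, in particular to time $O(n^4/\eps)$. Bringmann~\cite{Bri24} then achieved time $O(n/\eps^{0.9386})$, which to our knowledge has not been improved. He posed three questions:
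\begin{enumerate}
\item[(Q1)] Is there an approximation scheme with running time near-linear in $n+\poly(1/\eps)$?
\item[(Q2)] Is there a conditional lower bound that excludes time $O(n/\eps^c)$ for some $c>0$?
\item[(Q3)] What is the optimal exponent $c$?
\end{enumerate}

\subparagraph*{Naive Approach.}
Among slightly more than $\log(1/\eps)$ items of similar size, the pigeonhole principle guarantees a solution of ratio $1+\eps$. This suggests running an exponential-time algorithm on that many items, such as meet in the middle~\cite{HS74} or one of the faster algorithms for Equal Subset Sum~\cite{MNPW19,Ye26}. As explained in~\cite{Bri24}, the argument breaks down when the items have very different sizes. Two subsets with close sums may share all their large items, and after we cancel these, the remaining difference can be large compared to the remaining sums.

\subparagraph*{Our Contribution to the Running Time.}
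Our main algorithmic result makes progress on (Q3). It more than doubles the known saving in the exponent over time $n/\eps$.

\begin{theorem}[Approximating Subset Sum Ratio, Section~\ref{sec:algorithm}]\label{thm:main}
Subset Sum Ratio has a deterministic approximation scheme with running time $O(n/\eps^{0.8655})$. Up to a factor polylogarithmic in $1/\eps$, its running time is $n/\eps^{c_0}$, where
\[ c_0=\frac{4\log_2 3-1}{2\log_2 3+3}=0.86546\ldots \]
\end{theorem}

\subparagraph*{Our Contribution to Lower Bounds.}
The customary assumption for a question like (Q2) would have been the Exponential Time Hypothesis, but refutations of it have recently been announced; see the account in~\cite{ALP26}. We determine exactly which assumption is needed.

In Subset Sum we are given $v$ non-negative integers and a target, each of at most $h$ bits, and we must decide whether some subset sums to the target. Let $\gamma$ be the infimum of all $g\ge0$ such that this can be done in time $2^{gv}\poly(v,h)$. Let $c^*$ be the infimum of all $c\ge0$ such that Subset Sum Ratio has an approximation scheme with running time $O(n/\eps^c)$. Both definitions allow randomization with bounded error.

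\begin{theorem}[Equivalence with Subset Sum, Section~\ref{sec:equivalence}]\label{thm:equivalence}
We have
\[ \gamma/\log_2 10\ \le\ c^*\ \le\ 15\,\gamma . \]
In particular, time $O(n/\eps^c)$ is impossible for some $c>0$ if and only if $\gamma>0$.
\end{theorem}

This answers (Q2) under the assumption $\gamma>0$, and it shows that every assumption that yields such a lower bound for randomized algorithms implies $\gamma>0$. The best upper bound we know of is $\gamma\le0.49$~\cite{OAI26}. An approximation scheme with exponent $0.147$ would improve on it.

\begin{remark}
We determine $c^*$ only up to a constant factor, in terms of $\gamma$. Its exact value remains open, and so does (Q1).
\end{remark}

\subsection{\boldmath$k$ Subsets}

\subparagraph*{State of the Art.}
In \emph{$k$-Subset Sum Ratio} we have $n\ge k$ and want $k$ disjoint non-empty sets that minimize the ratio of the largest to the smallest sum. For constant $k$, Kanellopoulos et al.~\cite{KMA25} gave approximation schemes with running times $O(n^{2k}/\eps^{k-1})$ and $\tOh(n/\eps^{3k-1})$. They point out why the linear dependence on $n$ is expensive in their approach: the pigeonhole principle yields $k$ sets with close sums, but for $k>2$ removing the common items does not make these sets disjoint.

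\subparagraph*{Our Contribution for \boldmath$k$ Subsets.}
The sunflower lemma removes this obstacle, so we obtain the better dependence on both parameters at once.

\begin{theorem}[Approximating $k$-Subset Sum Ratio, Section~\ref{sec:kway}]\label{thm:kway}
For every constant $k\ge2$, $k$-Subset Sum Ratio has a deterministic approximation scheme with running time $\tOh(n/\eps^{k-1})$.
\end{theorem}

\section{Preliminaries and Toolkit}

Logarithms are to base $2$, and $\lambda:=\log 3$. We fix the parameters
\[ L:=\max\{16,\lceil\log(16/\eps)\rceil\},\qquad \delta:=2^{-L},\qquad m:=3L,\qquad U:=6m/\delta . \]
The notation $\tOh$ hides factors $\poly(L)$ and no factors that depend on $n$.

We use the floating-point model described in~\cite{Bri24}: the machine is a word RAM, and the mantissa and exponent of each item have $O(\log(n/\eps))$ bits. Theorem~\ref{thm:main} also holds for real inputs with unit-cost arithmetic and rounding. In Theorem~\ref{thm:kway} we count arithmetic operations at unit cost, as in the bounds it improves.

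\subsection{Sign Vectors and Imbalance}

We encode a pair $X,Y$ by the \emph{sign vector} $x=1_X-1_Y\in\{-1,0,1\}^n$. For non-negative weights~$w$, its \emph{difference}, \emph{total} and \emph{imbalance} are
\[ d_w(x):=\sum_i x_iw_i,\qquad s_w(x):=\sum_i|x_i|w_i,\qquad b_w(x):=\frac{|d_w(x)|}{s_w(x)} . \]
We omit the subscript when $w=a$. If $b(x)<1$, then $X$ and $Y$ are non-empty and their ratio is $(1+b(x))/(1-b(x))$. Let $b^*$ be the minimum imbalance of a non-zero sign vector. The \emph{leader} of a non-zero sign vector is the largest index in its support.

\begin{lemma}[Additive Error Suffices]\label{lem:additive}
If $a_{i+1}>2a_i$ for all $i<n$, then a $(1+\eps)$-approximation can be computed in time $\tOh(n)$. Otherwise, every non-zero sign vector $x$ with $b(x)\le b^*+3\delta$ is a $(1+\eps)$-approximation.
\end{lemma}

\begin{proof}
In the first case each item exceeds the sum of all earlier ones. The best solution with leader $\ell\ge2$ is therefore $X=\{\ell\}$, $Y=[\ell-1]$. We estimate each $a([\ell-1])$ from below within a factor $1+\eps$, using its last $O(L)$ terms, and return the solution with the best estimated ratio.

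In the second case $\OPT\le2$, so $b^*\le1/3$ and $b(x)\le1/2$. On $[0,1/2]$ the derivative of $\ln\frac{1+b}{1-b}$ is at most $8/3$. Hence the ratio of $x$ is at most $e^{8\delta}\OPT\le e^{\eps/2}\OPT\le(1+\eps)\OPT$.
\end{proof}

For two subsets we may thus assume the second case, and our task is to find a sign vector of imbalance at most $b^*+3\delta$.

\subsection{Separation and Rounding}

\begin{definition}[Separated prefix]
The prefix $[\ell]$ is \emph{separated} if $b(x)>\delta$ for every non-zero sign vector $x$ supported on $[\ell]$. Equivalently,
\begin{equation}\label{eq:separated}
|a(X)-a(Y)|>\delta\cdot a(X\triangle Y)\qquad\text{for all distinct }X,Y\subseteq[\ell].
\end{equation}
\end{definition}

The \emph{rounded instance for leader $\ell$} consists of the unit $\mu:=a_\ell/U$ and the weights $w_i:=\lfloor a_i/\mu\rfloor$ for $i\le\ell$. These are integers between $0$ and $w_\ell=U$. Its \emph{window} is $J:=\{i\ge1\mid \ell-m<i<\ell\}$. To \emph{solve} the rounded instance means to minimize $b_w(x)$ over the sign vectors supported on $J\cup\{\ell\}$ with $x_\ell=1$.

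The next lemma is a version of the reduction to few items in~\cite{Bri24}, with windows of length $O(L)$ in place of $O(L^2)$. The linear length is needed for Theorem~\ref{thm:equivalence}.

\begin{lemma}[Rounding]\label{lem:rounding}
Suppose that $\ell\le m$ or that $[\ell-1]$ is separated. Then $w_i=0$ for all $i\le\ell-m$, and $|b(x)-b_w(x)|\le\delta$ for every sign vector $x$ with leader $\ell$.
\end{lemma}

\begin{proof}
First let $\ell>m$, so that $[\ell-1]$ is separated. We show that $a_{i+m-1}>Ua_i$ whenever $i+m-1<\ell$. If not, the $2^m$ subset sums of $a_i,\ldots,a_{i+m-1}$ lie in $[0,mUa_i]$, and by~\eqref{eq:separated} any two differ by more than $\delta a_i$. This gives $8^L=2^m\le mU/\delta+1=54L^24^L+1$, which is false for $L\ge16$.

It follows that $a_{\ell-m}<a_{\ell-1}/U\le\mu$, which proves the first statement. Going back another $m$ positions shrinks an item by a factor of at least $U$, so $a([\ell-m])\le m\mu(1+U^{-1}+U^{-2}+\ldots)\le2m\mu$.

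Each of the at most $m$ items in $J\cup\{\ell\}$ loses less than $\mu$ by rounding. Thus, whether or not $\ell>m$, we have $\sum_{i\le\ell}(a_i-\mu w_i)\le3m\mu$. Write $d=|d(x)|$, $s=s(x)$, $d'=\mu|d_w(x)|$ and $s'=\mu s_w(x)$. Then $|d-d'|$ and $|s-s'|$ are at most $3m\mu$. Using $d'\le s'$ and $s\ge a_\ell$, we obtain
\[ \Big|\frac ds-\frac{d'}{s'}\Big|\le\frac{|d-d'|}{s}+\frac{d'}{s'}\cdot\frac{|s-s'|}{s}\le\frac{6m\mu}{a_\ell}=\delta. \qedhere \]
\end{proof}

\subsection{Combining Two Lists}

Following~\cite{Bri24}, we represent a partial solution $x$ by its \emph{point} $(d_w(x),s_w(x))$. Points of sign vectors with disjoint supports add up. Every list entry also stores its sign vector. For $I\subseteq J$, let $P(I)$ be the list of the points of all $3^{|I|}$ sign vectors supported on $I$.

\begin{lemma}[Combination]\label{lem:combine}
Let $P,Q$ be non-empty lists of integer points $(d,s)$ with $|d|\le s$, such that $1\le s+s'\le mU$ for all $(d,s)\in P$ and $(d',s')\in Q$. A procedure $\textsc{Combine}(P,Q)$ finds a pair minimizing $|d+d'|/(s+s')$ in time $\tOh(|P|+|Q|)$.
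\end{lemma}

\begin{proof}
A pair has value at most $\theta$ if and only if
\[ d'-\theta s'\le\theta s-d\qquad\text{and}\qquad -d'-\theta s'\le\theta s+d . \]
Sort $Q$ by the first left-hand side and store prefix minima of the second. One binary search for each entry of $P$ then finds such a pair if there is one.

Let $G:=(mU)^2+1$. With $O(L)$ of these tests we find the smallest $j\in\{0,\ldots,G\}$ for which $\theta=j/G$ is feasible. Distinct fractions with denominators at most $mU$ differ by more than $1/G$, so every pair that is feasible for this $\theta$ is optimal.
\end{proof}

\subsection{Two Inequalities for Signed Sums}

For weights $(w_i)_{i\in B}$ let
\[ \cS(B):=\Big\{\sum_{i\in B}u_iw_i \Bigm| u\in\{0,1\}^B\Big\},\qquad
   \cS^\pm(B):=\Big\{\sum_{i\in B}x_iw_i \Bigm| x\in\{-1,0,1\}^B\Big\} \]
be the sets of subset sums and of signed sums. Since $\cS^\pm(B)=\cS(B)-\cS(B)$, we trivially have $|\cS^\pm(B)|\le|\cS(B)|^2$. Our first tool gives the optimal exponent, which is attained by the weights $1,3,9,\ldots$

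\begin{theorem}[Number of Signed Sums, Section~\ref{sec:inequalities}]\label{thm:growth}
For any finite sequence of weights in an abelian group, $|\cS^\pm(B)|\le|\cS(B)|^{\lambda}$.
\end{theorem}

Our second tool says that if the subset sums are spread out, then so are the signed sums. An \emph{$\alpha$-interval} is an interval of the form $[t,t+\alpha)$.

\begin{theorem}[Concentration of Signed Sums, Section~\ref{sec:inequalities}]\label{thm:concentration}
Let $(a_i)_{i\in T}$ be real numbers and let $\alpha>0$. Suppose that every $\alpha$-interval contains $a(Z)$ for at most $W$ sets $Z\subseteq T$. Then every $\alpha$-interval contains $\sum_{i\in T}x_ia_i$ for at most
$3^{|T|}\sqrt{2W/2^{|T|}}$
vectors $x\in\{-1,0,1\}^T$.
\end{theorem}

\section{Overview and Comparison with Earlier Approaches}

We first describe the algorithm informally, ignoring factors $\poly(L)$. It tries the leaders in increasing order and stops as soon as it finds imbalance $O(\delta)$. Whenever it works on leader $\ell$, the prefix $[\ell-1]$ is therefore separated.

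To solve a rounded instance, we compute the signed sums of the smallest items of the window, adding one item at a time until there are $N$ distinct sums. If this never happens, the instance is solved in time $N$. Otherwise the window splits into a processed bottom part $B$ and a top part~$T$, and the size of the computed sumset tells us two things about $T$. Let $\alpha$ be the smallest top item.

First, $B$ cannot have $N$ signed sums if all its items are tiny. So $\alpha$ is fairly large, and the subset sums of $T$ are covered by $K\approx1/(\delta N)$ many $\alpha$-intervals. Second, by Theorem~\ref{thm:growth} the set $B$ has at least $N^{1/\lambda}$ subset sums. By separation, the translates of these sums by different subsets of $T$ must avoid each other. Hence an $\alpha$-interval has room for only $W\approx1/(\delta N^{1/\lambda})$ subset sums of $T$.

We need to list only those sign vectors on $T$ that cancel the leader up to an error that $B$ can correct. All others are best completed by putting the whole of $B$ on the lighter side. By Theorem~\ref{thm:concentration}, the list has at most $W^\lambda K^{\lambda-1/2}$ entries. Setting this equal to $N$ gives the exponent~$c_0$.

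\subparagraph*{What Is Taken from Earlier Work.}
Guessing the leader and dynamic programming over differences appear in~\cite{Nan13,MP18}. The split into a top and a bottom part, a pigeonhole argument that forces a top item into the solution, and meet in the middle on points are due to Bringmann~\cite{Bri24}. Bringmann and Nakos~\cite{BN21} also stop a sumset computation at a size threshold and interpret the sizes through a sumset inequality, in their case Kneser's theorem.

\subparagraph*{Where the Improvement Comes From.}
The gain in the exponent is due to the two inequalities. With the trivial bounds $|\cS(B)|\ge N^{1/2}$ and $3^{|T|}$ in their place, the calculation above gives the exponent $4\lambda/(3\lambda+2)=0.93855\ldots$, which matches that of~\cite{Bri24}. Theorem~\ref{thm:growth} alone lowers it to $2\lambda/(\lambda+2)=0.88422\ldots$, and Theorem~\ref{thm:concentration} accounts for the rest.

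\section{Warmup: Subset Sum Ratio on a Single Scale}

We begin with items of similar size, where the naive approach works. This case shows how the toolkit fits together, and it needs neither of the two inequalities.

\begin{lemma}[Single Scale]
If $a_n\le2a_1$, then a $(1+\eps)$-approximation can be computed in time $\tOh(\eps^{-\lambda/2})=O(\eps^{-0.7925})$.
\end{lemma}

\begin{proof}
Let $r$ be the smallest positive integer with $2^r>2r/\delta+1$. Then $r=L+O(\log L)$ and $r\le m$. If $n>r$, we discard all but the first $r$ items. Their subset sums lie in $[0,2ra_1]$, so two of them differ by at most $\delta a_1$, which gives a sign vector of imbalance at most $\delta$. In either case, the optimal imbalance of the remaining items is at most $b^*+\delta$.

For every remaining leader, split the window evenly into $J_1,J_2$ and solve the rounded instance by calling $\textsc{Combine}((U,U)+P(J_1),\,P(J_2))$. This takes time $\tOh(3^{r/2})=\tOh(\eps^{-\lambda/2})$. By Lemma~\ref{lem:rounding}, the result with the smallest rounded imbalance has true imbalance at most $b^*+3\delta$. Now apply Lemma~\ref{lem:additive}.
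\end{proof}

\section{Algorithm for Subset Sum Ratio}\label{sec:algorithm}

We now prove Theorem~\ref{thm:main}. Set $N:=2^{\lceil c_0L\rceil}$, so that $N=\Theta(\delta^{-c_0})$ and $1<N\le1/\delta$. Algorithm~\ref{alg:main} has an outer loop over the leaders and a procedure \textsc{Solve} for the rounded instances. The sum of two lists denotes the list of all pairwise sums.

\begin{algorithm}[!t]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{SubsetSumRatio}{$a_1,\ldots,a_n$}
\For{$\ell=1$ to $n$}
  \State $x^{(\ell)}\gets\textsc{Solve}(\ell)$, and let $\beta_\ell$ be its rounded imbalance
  \If{$\beta_\ell\le2\delta$} \Return $x^{(\ell)}$ \label{line:early}
  \EndIf
\EndFor
\State \Return the vector $x^{(\ell)}$ with the smallest $\beta_\ell$
\EndProcedure
\Statex
\Procedure{Solve}{$\ell$}
\State Compute the window $J$ and the weights $w_i$, $i\in J$, for leader $\ell$
\State $B\gets\emptyset$, \ $Q\gets\{(0,0)\}$
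\While{$|Q|<N$ and $B\ne J$}
  \State $i\gets\min(J\setminus B)$, \ $B\gets B\cup\{i\}$
  \State $Q\gets Q+\{(-w_i,w_i),(0,0),(w_i,w_i)\}$
  \State For each difference in $Q$, keep only one entry, of largest total
\EndWhile
\State Split $T:=J\setminus B$ evenly into $T_1,T_2$
\State $P_1\gets(U,U)+P(T_1)$, \ $P_2\gets P(T_2)$
\State $P\gets$ the entries $(d,s)$ of $P_1+P_2$ with $|d|\le w(B)$ \label{line:near}
\State $P_2'\gets P_2+\{(-w(B),w(B)),\,(w(B),w(B))\}$
\State \Return the better of $\textsc{Combine}(P_1,P_2')$ and, if $P\neq\emptyset$, $\textsc{Combine}(P,Q)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:correctness}
\textsc{Solve}$(\ell)$ solves the rounded instance for leader~$\ell$, and it is called only when $[\ell-1]$ is separated. The algorithm returns a non-zero sign vector of imbalance at most $b^*+3\delta$.
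\end{lemma}

\begin{proof}
By induction on $|B|$, the list $Q$ has exactly one entry for each signed sum in $\cS^\pm(B)$, and this entry has the largest total among all sign vectors on $B$ with that difference. Every pair considered by either call to \textsc{Combine} describes a feasible sign vector.

Let $x$ be an optimal solution of the rounded instance, and let $(d,s)$ be the point of its restriction to $T\cup\{\ell\}$. This is an entry of $P_1+P_2$.

\subparagraph*{Case 1: $|d|\le w(B)$.}
Then $(d,s)$ is in $P$. The list $Q$ has an entry with the same difference as the restriction of $x$ to $B$ and with at least the same total. So $\textsc{Combine}(P,Q)$ finds imbalance at most $b_w(x)$.

\subparagraph*{Case 2: $|d|>w(B)$.}
We have $|d_w(x)|\ge|d|-w(B)$ and $s_w(x)\le s+w(B)$. Both bounds are attained if all items of $B$ receive the sign opposite to that of $d$. So $\textsc{Combine}(P_1,P_2')$ finds imbalance at most $b_w(x)$.

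\medskip
Thus \textsc{Solve} is correct. For the outer loop, assume inductively that $[\ell-1]$ is separated; this is trivial for $\ell=1$. By Lemma~\ref{lem:rounding} the weights before the window vanish, and negating a vector preserves its imbalance. Hence $\beta_\ell$ is the minimum of $b_w$ over \emph{all} vectors with leader $\ell$. The same lemma now gives
\begin{equation}\label{eq:sandwich}
b(x^{(\ell)})\le\beta_\ell+\delta,\qquad\text{and}\qquad b(x)\ge\beta_\ell-\delta\quad\text{for every $x$ with leader $\ell$}.
\end{equation}
If we return in line~\ref{line:early}, then $b(x^{(\ell)})\le3\delta$. Otherwise every vector with leader $\ell$ has imbalance greater than $\delta$, so $[\ell]$ is separated. If the loop runs to its end, then~\eqref{eq:sandwich} gives $\min_\ell\beta_\ell\le b^*+\delta$, and the output has imbalance at most $b^*+2\delta$.
\end{proof}

\begin{lemma}[Running Time of Algorithm~\ref{alg:main}]\label{lem:time}
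If $[\ell-1]$ is separated, then \textsc{Solve}$(\ell)$ runs in time $\tOh(N)$.
\end{lemma}

\begin{proof}
The list $Q$ always has fewer than $3N$ entries, so the while loop takes time $\tOh(N)$. For line~\ref{line:near} we sort $P_2$ by difference. The partners of an entry of $P_1$ then form a contiguous range, which we find by binary search. With Lemma~\ref{lem:combine}, the total time is
\begin{equation}\label{eq:time}
\tOh\big(N+3^{|T|/2}+|P|\big).
\end{equation}
If $T=\emptyset$, then $|P|\le1$ and we are done. Otherwise the loop ended with $|\cS^\pm(B)|=|Q|\ge N$.

Let $\alpha:=\min_{i\in T}a_i$, and note that $a_i\le\alpha$ for all $i\in B$. Since $N>1$ we have $w(B)\ge1$, and therefore $\mu\le\alpha$. Let $W$ be the largest number of sets $Z\subseteq T$ whose \emph{unrounded} sums $a(Z)$ lie in a common $\alpha$-interval. Put $K:=2^{|T|}/W$. Both $W$ and $K$ are at least $1$.

\begin{claim}\label{cla:K}
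$K=\tOh\big(1/(\delta N)\big)$.
\end{claim}
\begin{proof}
The signed sums of $B$ are integers of absolute value at most $w(B)$. Hence
\[ N\le2w(B)+1\le3w(B)\le3m\alpha/\mu, \]
which rearranges to $a_\ell/\alpha\le3mU/N$. All subset sums of $T$ lie in $[0,ma_\ell)$, so they are covered by $\lceil3m^2U/N\rceil$ many $\alpha$-intervals. Each of these contains the sums of at most $W$ subsets.
\end{proof}

\begin{claim}\label{cla:W}
$W=\tOh\big(1/(\delta N^{1/\lambda})\big)$.
\end{claim}
\begin{proof}
Theorem~\ref{thm:growth} gives $|\cS(B)|\ge N^{1/\lambda}$. Taking every $(7m)$-th element of $\cS(B)$ in sorted order, starting with the first, we obtain $q\ge N^{1/\lambda}/(7m)$ sets $B_1,\ldots,B_q\subseteq B$ whose rounded sums differ pairwise by at least $7m$. Since $0\le a(B_j)-\mu w(B_j)<m\mu$, their unrounded sums differ pairwise by more than $6m\mu=\delta a_\ell\ge\delta\alpha$.

Let $Z_1,\ldots,Z_W\subseteq T$ be distinct sets with sums in a common $\alpha$-interval, and consider the $Wq$ numbers $a(Z_i\cup B_j)$. They lie in an interval of length $(1+|B|)\alpha\le m\alpha$. Any two of them differ by more than $\delta\alpha$. For two numbers with the same $i$ we have just seen this. For different $i$, the symmetric difference of the two sets contains an item of $T$, so it follows from~\eqref{eq:separated}. Hence $Wq\le m/\delta+1$.
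\end{proof}

An entry of $P$ comes from a sign vector $x$ on $T$ with $|U+d_w(x)|\le w(B)$. Undoing the rounding, we get
\[ |a_\ell+d(x)|\le\mu w(B)+|T|\mu\le(|B|+|T|)\alpha<m\alpha . \]
So $d(x)$ lies in one of $2m$ fixed $\alpha$-intervals. Since $3^{|T|}=(WK)^\lambda$, Theorem~\ref{thm:concentration} yields
\[ |P|\le2m\,(WK)^\lambda\sqrt{2/K}=\tOh\big(W^\lambda K^{\lambda-1/2}\big). \]
We also have $3^{|T|/2}=(WK)^{\lambda/2}\le W^\lambda K^{\lambda-1/2}$, because $\lambda\ge1$. By Claims~\ref{cla:K} and~\ref{cla:W},
\[ W^\lambda K^{\lambda-1/2}=\tOh\big(\delta^{-(2\lambda-1/2)}\,N^{-(\lambda+1/2)}\big). \]
Finally, $c_0(\lambda+3/2)=2\lambda-1/2$, so $\delta^{-(2\lambda-1/2)}\le N^{\lambda+3/2}$. Thus all terms in~\eqref{eq:time} are $\tOh(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first case of Lemma~\ref{lem:additive} takes time $\tOh(n)$. In the second case we run Algorithm~\ref{alg:main}, whose output is a $(1+\eps)$-approximation by Lemmas~\ref{lem:additive} and~\ref{lem:correctness}. By Lemmas~\ref{lem:correctness} and~\ref{lem:time}, each of the at most $n$ calls to \textsc{Solve} takes time $\tOh(N)=\tOh(\eps^{-c_0})$. Since $c_0<0.8655$, the total is $O(n/\eps^{0.8655})$.
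\end{proof}

\section{Bounding Signed Sums by Subset Sums}\label{sec:inequalities}

Here we prove the two inequalities from the toolkit. A \emph{subcube} of $\{0,1\}^r$ is obtained by fixing some coordinates and leaving the others free. We need the following folklore bound.

\begin{lemma}\label{lem:subcubes}
A set $D\subseteq\{0,1\}^r$ contains at most $|D|^\lambda$ subcubes.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Split $D$ by its last coordinate into $D_0,D_1\subseteq\{0,1\}^{r-1}$, and let $p\ge q$ be the sizes of these two sets. A subcube of $D$ corresponds to a subcube of $D_0$, of $D_1$ or of $D_0\cap D_1$, according to whether its last coordinate is $0$, $1$ or free. So there are at most $p^\lambda+2q^\lambda$ subcubes. The function $p\mapsto(p+q)^\lambda-p^\lambda$ is non-decreasing and equals $2q^\lambda$ at $p=q$. Hence $p^\lambda+2q^\lambda\le(p+q)^\lambda$.
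\end{proof}

We combine this with lexicographically smallest representations, a standard device in the study of sumsets~\cite{NR02,GMR10}.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $B=[r]$, and call $\sum_iy_iw_i$ the \emph{value} of an integer vector $y$. Let $D_1$ contain, for each value attained on $\{0,1\}^r$, the lexicographically smallest vector in $\{0,1\}^r$ with this value. Define $D_2\subseteq\{0,1,2\}^r$ in the same way. Then $|D_1|=|\cS(B)|$. Adding $1$ to every coordinate shows that $|D_2|=|\cS^\pm(B)|$.

For $y\in\{0,1,2\}^r$ consider
\[ C(y):=\{u\in\{0,1\}^r\mid y-u\in\{0,1\}^r\}. \]
This is the subcube in which coordinate $i$ is $0$ if $y_i=0$, free if $y_i=1$, and $1$ if $y_i=2$. Different vectors $y$ give different subcubes.

We claim that $C(y)\subseteq D_1$ for all $y\in D_2$. Suppose that $u\in C(y)\setminus D_1$, and let $u'\in\{0,1\}^r$ be a lexicographically smaller vector of the same value. Then $(y-u)+u'$ lies in $\{0,1,2\}^r$, has the same value as $y$, and is lexicographically smaller than $y$. This contradicts $y\in D_2$. So $D_1$ contains at least $|D_2|$ subcubes, and Lemma~\ref{lem:subcubes} gives $|D_2|\le|D_1|^\lambda$.
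\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
For $I\subseteq T$, let $\rho(I)$ be the maximum, over all $\alpha$-intervals, of the probability that the sum of a uniformly random subset of $I$ lies in the interval. Then $\rho(T)\le W/2^{|T|}$. The sumset of two $\alpha$-intervals is a union of two $\alpha$-intervals, so by independence
\begin{equation}\label{eq:rho}
\rho(I)\,\rho(T\setminus I)\le2\rho(T).
\end{equation}

We generate a uniformly random $x\in\{-1,0,1\}^T$ in two steps. Independently for each $i$, first choose one of the pairs $\{-1,0\}$, $\{0,1\}$, $\{-1,1\}$ uniformly, and then choose $x_i$ uniformly from this pair. Condition on the first step, and let $I$ be the set of indices that received $\{-1,0\}$ or $\{0,1\}$. Then
\[ \sum_{i\in T}x_ia_i=t+a(Z)+2a(Z'), \]
where $t$ is a constant and $Z\subseteq I$ and $Z'\subseteq T\setminus I$ are independent and uniformly random.

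Fix an $\alpha$-interval, and let $\pi$ be the conditional probability that this sum lies in it. Conditioning on $Z'$ shows that $\pi\le\rho(I)$. Conditioning on $Z$ confines $a(Z')$ to an $(\alpha/2)$-interval, so $\pi\le\rho(T\setminus I)$. By~\eqref{eq:rho} we get $\pi\le\sqrt{2\rho(T)}$. This holds for every outcome of the first step, and the theorem follows.
\end{proof}

\section{Equivalence with Subset Sum}\label{sec:equivalence}

Theorem~\ref{thm:equivalence} follows from the next two lemmas. The first uses standard tools, namely hashing modulo a random prime and encoding equations in digits.

\begin{lemma}[Lower Bound]
If Subset Sum Ratio has an approximation scheme with running time $2^{o(n)}/\eps^c$, then $\gamma\le c\log10$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_v$ and $t$ be a Subset Sum instance with $h$-bit numbers. The at most $2^v$ non-zero numbers $z(X)-t$ have at most $2^v(h+v)$ prime divisors in total. For a suitable $M=2^v\poly(v,h)$, a random prime $p\in[M,2M]$ avoids all of them with probability at least $0.99$. In that event, $z(X)=t$ is equivalent to $z(X)\equiv t\pmod p$. We reduce the items modulo $p$ and try the targets $(t\bmod p)+jp$ for $0\le j<v$. It therefore suffices to solve $v$ instances whose numbers are at most $2^v\poly(v,h)$.

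For such an instance, again written $z_1,\ldots,z_v,t$, take variables $x_0,x_1,\ldots,x_v,y_1,\ldots,y_v$ in $\{-1,0,1\}$ and the linear forms
\[ e_i:=x_i+2y_i-x_0\quad(i\in[v]),\qquad e_{v+1}:=\sum_{i=1}^vz_iy_i-tx_0 . \]
Suppose that all forms vanish. If $x_0=0$, then $x_i=-2y_i$ forces all variables to be zero. Otherwise we may assume $x_0=1$ by symmetry. Then $e_i=0$ says exactly that $(x_i,y_i)\in\{(1,0),(-1,1)\}$, and $e_{v+1}=0$ says that $y\in\{0,1\}^v$ selects a subset with sum $t$. So the forms have a non-zero common root if and only if the instance has a solution.

The single equation $\sum_{i=1}^{v+1}5^{i-1}e_i=0$ has the same roots. Indeed, $|e_i|\le4$ for $i\le v$, so reducing modulo $5$ repeatedly shows that $e_1,e_2,\ldots$ vanish in turn. In this equation, the coefficients of $x_i$, $y_i$ and $-x_0$ are the positive integers
\[ 5^{i-1},\qquad 2\cdot5^{i-1}+5^vz_i,\qquad (5^v-1)/4+5^vt . \]
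These $2v+1$ items therefore have $\OPT=1$ if and only if the Subset Sum instance has a solution. Their sum is $\Sigma\le10^v\poly(v,h)$, and every ratio other than $1$ is at least $1+1/\Sigma$. Running the scheme with $\eps=1/(2\Sigma)$ thus decides the instance in time $10^{cv}2^{o(v)}\poly(v,h)$. We repeat each call $O(\log v)$ times to control the error.
\end{proof}

\begin{lemma}[Upper Bound]
If Subset Sum can be solved in time $2^{gv}\poly(v,h)$, then Subset Sum Ratio has an approximation scheme with running time $\tOh(n/\eps^{15g})$.
\end{lemma}

\begin{proof}
We keep Lemma~\ref{lem:additive} and the outer loop of Algorithm~\ref{alg:main}, and we replace \textsc{Solve}. As in the proof of Lemma~\ref{lem:combine}, a rounded instance can be solved by $O(L)$ searches for a feasible vector $x$ with $b_w(x)\le j/G$, where $0\le j\le G=(mU)^2+1$. This condition says that
\[ j\,s_w(x)-G\,d_w(x)\qquad\text{and}\qquad j\,s_w(x)+G\,d_w(x) \]
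are both non-negative. Both are integers of size at most $2GmU=2^{3L+O(\log L)}$.

For each $i\in J$ we introduce three $0/1$ variables that indicate the value of $x_i$, and we require that they sum to $1$. The two displayed expressions are affine in these variables. We require each of them to equal a non-negative slack, written in binary with $3L+O(\log L)$ further $0/1$ variables. This is a system of $O(L)$ linear equations in at most $3m+6L+O(\log L)=15L+O(\log L)$ variables, with coefficients of $O(L)$ bits.

Write the equations as $E_0=0,E_1=0,\ldots$, and choose an integer $\Lambda=2^{O(L)}$ that exceeds every $|E_i|$ on all $0/1$ vectors. The system is equivalent to $\sum_i\Lambda^iE_i=0$. After complementing the variables with negative coefficients, this is a Subset Sum instance with $\poly(L)$-bit numbers (it is infeasible if the target is negative). We decide it in time $2^{15gL}\poly(L)=\tOh(\eps^{-15g})$, and we recover a solution by fixing the variables one at a time.

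It remains to control the error without losing a factor $\log n$. A rounded instance is determined by fewer than $m$ integers in $\{0,\ldots,U\}$, so there are only $2^{O(L^2)}$ different ones. We store the answers in a trie and solve each of them at most once. Repeating each Subset Sum call $\poly(L)$ times then makes all answers correct with probability at least $2/3$.
\end{proof}

\section{Algorithm for \boldmath$k$-Subset Sum Ratio}\label{sec:kway}

In this section we prove Theorem~\ref{thm:kway}. We use the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60}: a family of more than $r!\,(k-1)^r$ distinct sets of size $r$ contains $k$ sets whose pairwise intersections are all equal. Put
\[ r:=\lceil\log(1/\eps)\rceil,\qquad t:=4kr^2,\qquad g:=\lceil\log(4t/\eps)\rceil . \]
The proof follows the dense/sparse case distinction of~\cite{Bri24,KMA25}, with sunflowers in the dense case.

\begin{lemma}\label{lem:kwindow}
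Some $(1+\eps)$-approximate solution of $k$-Subset Sum Ratio is contained in a block of at most $tg+k$ consecutive items.
\end{lemma}

\begin{proof}
We distinguish two cases.

\subparagraph*{Case 1:} \emph{Some $t$ consecutive items lie in an interval $[\alpha,2\alpha]$.}
These items have $\binom tr\ge(4kr)^r$ subsets of size $r$. Their sums lie in $[r\alpha,2r\alpha]$, which is covered by $\lceil r/\eps\rceil\le4^r$ closed intervals of length $\eps\alpha$. One of these intervals contains the sums of at least $(kr)^r>r!\,(k-1)^r$ subsets. Apply the sunflower lemma to them and remove the common intersection from the $k$ resulting sets. What remains are $k$ disjoint sets, which are non-empty because the original sets were distinct and of equal size. Their sums are at least $\alpha$ and differ by at most $\eps\alpha$, so their ratio is at most $1+\eps$.

\subparagraph*{Case 2:} \emph{There are no such items.}
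Then $a_{i+t}>2a_i$ for all $i\le n-t$. Take an optimal solution, let $\sigma$ be its smallest sum, and let $p$ be the largest index with $a_p\le\sigma$. Suppose that $q$ of its sets contain an index greater than $p$, and note that $q\le k-1$. As in~\cite{KMA25}, we replace these sets by the singletons $\{p+1\},\ldots,\{p+q\}$. The sets remain disjoint, the smallest sum remains $\sigma$, and the largest sum does not increase.

The items with index at most $p-tg$ have total size at most $2t\cdot2^{-g}a_p\le\eps\sigma/2$. After deleting them, all sums are at least $(1-\eps/2)\sigma$, so the ratio grows by a factor of at most $1+\eps$. The remaining indices lie between $p-tg+1$ and $p+k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kway}]
We may assume that the items are integers, because scaling them to be at least $1/\eps$ and rounding up changes every ratio by a factor of at most $1+\eps$. For constant $k$, the scheme of~\cite{KMA25} computes a $(1+\eps)$-approximation on $n'$ positive integers deterministically in time $O((n')^{2k}/\eps^{k-1})$. We run it on every block of $n':=\min\{n,tg+k\}=O(L^3)$ consecutive items and return the best result. This takes time $\tOh(n/\eps^{k-1})$. By Lemma~\ref{lem:kwindow} the result is a $(1+O(\eps))$-approximation, and dividing $\eps$ by a constant completes the proof.
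\end{proof}

\end{document}
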